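\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\sbm}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title[Bergman-inner families]{Bergman-inner families: a distance formula and the Beurling--Lax theorem of Ball and Bolotnikov}
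\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ball and Bolotnikov represented each shift-invariant subspace of a vector-valued weighted Bergman space by a Bergman-inner family, whose members are transfer functions obtained from a sequence of Cholesky factorizations. We give a short, self-contained proof. The inverse gramians in the construction measure distances to the shifted subspaces, and this turns the Cholesky equation into the Pythagorean theorem. We also determine exactly which Bergman-inner families the construction produces.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

For a complex Hilbert space $\cY$, let $H^2(\cY)$ be the Hardy space of $\cY$-valued functions on the unit disk $\mathbb D$. By the work of Beurling \cite{Beurling}, Lax \cite{Lax} and Halmos \cite{Halmos}, a closed subspace $\cM\subset H^2(\cY)$ with $z\cM\subset\cM$ equals $\Theta\cdot H^2(\cU)$ for an inner function $\Theta$. Two descriptions of $\Theta$ will concern us.

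\smallskip

{\bf (1)} In the \emph{geometric} description, $u\mapsto\Theta u$ is an isometry of $\cU$ onto the wandering subspace $\cM\ominus z\cM$.

\smallskip

{\bf (2)} In the \emph{state-space} description, $\Theta(z)=D+zC(I-zA)^{-1}B$. Here $A$ is the backward shift on $\cM^\perp$, $C$ is evaluation at the origin, and $B$, $D$ are chosen to make $\sbm{A&B\\C&D}$ unitary.

\smallskip

Now fix an integer $n\ge1$, put $\mu_j=\binom{n+j-1}{j}^{-1}$, and consider the weighted Bergman space
$$
\cA_n(\cY)=\Big\{f(z)=\sum_{j\ge0}f_jz^j\colon\ \|f\|^2=\sum_{j\ge0}\mu_j\|f_j\|_{\cY}^2<\infty\Big\}
$$
with its shift $S\colon f\mapsto zf$. Since $1/n\le\mu_{j+1}/\mu_j\le1$, the operator $S$ is contractive and bounded below. An \emph{invariant subspace} will mean a closed subspace $\cM$ with $S\cM\subset\cM$; the spaces $S^k\cM$ are then closed too.

Inner functions entered this setting with Hedenmalm \cite{Hed}. The space $\cM\ominus S\cM$ generates $\cM$ for $n=2,3$ \cite{ARS,Shim}, but need not do so for larger $n$ (see \cite{LXY} and its references). Olofsson \cite{Ol1,Ol2} gave a state-space description of $\cM\ominus S\cM$. Ball and Bolotnikov \cite{BB} then developed four Beurling--Lax theories for $\cA_n(\cY)$. For the one based on partially isometric multipliers, short proofs are now available \cite{BBcr,Sarkar,CHS}. Our subject is the one that they single out, the representation by \emph{Bergman-inner families} \cite[Theorem 7.8]{BB} (we use the numbering of the arXiv version).

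The construction runs as follows. From suitable operators $A\in\cL(\cX)$ and $C\in\cL(\cX,\cY)$, form the \emph{shifted gramians}
\begin{equation}\label{gram}
G_k=\sum_{j\ge0}\mu_{j+k}^{-1}A^{*j}C^*CA^j\qquad(k\ge0).
\end{equation}
For each $k$, find a Hilbert space $\cU_k$ and an injective solution $\sbm{B_k\\D_k}\colon\cU_k\to\cX\oplus\cY$ of the \emph{Cholesky equation}
\begin{equation}\label{chol}
\begin{bmatrix}B_k\\D_k\end{bmatrix}\begin{bmatrix}B_k^*&D_k^*\end{bmatrix}
=\begin{bmatrix}G_{k+1}^{-1}&0\\0&\mu_kI_\cY\end{bmatrix}
-\begin{bmatrix}A\\C\end{bmatrix}G_k^{-1}\begin{bmatrix}A^*&C^*\end{bmatrix},
\end{equation}
and set
\begin{equation}\label{real}
\Theta_k(z)=\mu_k^{-1}D_k+\sum_{j\ge0}\mu_{j+k+1}^{-1}\,CA^jB_k\,z^{j+1}.
\end{equation}
The theorem says that if $A=S^*|_{\cM^\perp}$ and $Cf=f(0)$, then $(u_k)\mapsto\sum_kz^k\Theta_ku_k$ maps $\bigoplus_k\cU_k$ unitarily onto $\cM$. It also says that any strongly stable $n$-hypercontraction $A$ leads to a Bergman-inner family, and it ends with a converse.

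The proof in \cite{BB} starts from \eqref{chol}, which is solved by means of a weighted Stein identity and a unitary completion. It then describes $(S^k\cM)^\perp$ through shifted observability operators, computes the reproducing kernel of $S^k\cM\ominus S^{k+1}\cM$, and matches this kernel with a separate computation of $\Theta_k(z)\Theta_k(\zeta)^*$. The theory was extended to more general weights in \cite{BBhardy} and to noncommuting variables in \cite{BBbook}. For $k=0$ there is another route, due to Olofsson \cite{Ol1} and carried to the ball by Eschmeier \cite{Esch} and Eschmeier and Toth \cite{ET}. It parametrizes the wandering subspace by the Cauchy dual of $S$, renorms the state space, and uses the defect operators of an auxiliary contraction.

Our aim is to show that these steps can be dispensed with. We go in the opposite direction, from description (1) to description (2). Given an isometry $T$ onto $S^k\cM\ominus S^{k+1}\cM$, we read off $B_k$ and $D_k$ from $T$. Formula \eqref{real} is then the Taylor expansion of $T$. The quadratic form of $G_k^{-1}$ turns out to be a squared distance to $S^k\cM$, so that \eqref{chol} is the Pythagorean identity
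\begin{equation}\label{pyth}
\|T^*h\|^2=\dist(h,S^{k+1}\cM)^2-\dist(h,S^k\cM)^2 .
\end{equation}
This one observation shows both that \eqref{chol} is solvable and that its solutions produce the required functions.

The individual tools are old. Lemma \ref{L:model} is the strongly stable case of Agler's model theorem \cite{Agler}; we include a proof. Lemma \ref{L:dist} is an instance of the variational formula for a Schur complement, or shorted operator \cite{AT}. It uses the description of $G_k$ as a compressed diagonal operator, found in the proof of \cite[Proposition 5.7]{BB} and, for $k=1$, in \cite{ET}. Our formulas for $B_k$ and $D_k$ follow the backward-shift model of de Branges and Rovnyak \cite{dBR}; see \cite[Section 7]{BBhardy} for functional-model colligations of inner families and \cite{Esch} for $k=0$. What we have not found in earlier work is the identification of \eqref{chol} with \eqref{pyth} and the resulting proof.

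One correction is needed. The last clause of \cite[Theorem 7.8]{BB} asserts that every Bergman-inner family comes from the construction, with $C$ of dense range. With the definition given there, this is false (Example \ref{E:counter}). We prove all the other assertions in full, characterize the families for which the last clause holds, and give a modification of \eqref{chol} which yields every family.

Section \ref{S:gram} contains the two lemmas, and Section \ref{S:chol} solves the Cholesky equation. The Beurling--Lax theorem is deduced in Section \ref{S:BL}. Section \ref{S:sys} interprets the formulas in terms of linear systems.

\section{Output pairs, gramians and distances}\label{S:gram}

We identify $\cY$ with the constant functions in $\cA_n(\cY)$ and write $Ef=f(0)$. Since $\langle ES^{*j}f,y\rangle=\langle f,z^jy\rangle$ for $y\in\cY$, the Taylor coefficients of $f\in\cA_n(\cY)$ are
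\begin{equation}\label{taylor}
f_j=\mu_j^{-1}ES^{*j}f\qquad(j\ge0).
\end{equation}

For $A\in\cL(\cX)$ put $\Gamma_0=I$ and $\Gamma_{m+1}=\Gamma_m-A^*\Gamma_mA$. Recall that $A$ is an \emph{$n$-hypercontraction} if $\Gamma_1,\dots,\Gamma_n\ge0$, and is \emph{strongly stable} if $A^jx\to0$ for all $x\in\cX$.

\begin{definition}
A pair $(C,A)$ with $C\in\cL(\cX,\cY)$ is \emph{admissible} if $A$ is a strongly stable $n$-hypercontraction and $C^*C=\Gamma_n$. The \emph{model pair} of an invariant subspace $\cM$ is given by
$$
\cX=\cM^\perp,\qquad A=S^*|_\cX,\qquad C=E|_\cX .
$$
\end{definition}

\begin{lemma}\label{L:model}
Every model pair is admissible. Conversely, if $(C,A)$ is admissible, then
$$
\cO\colon x\mapsto C(I-zA)^{-n}x=\sum_{j\ge0}\mu_j^{-1}(CA^jx)z^j
$$
is an isometry into $\cA_n(\cY)$ with $E\cO=C$ and $S^*\cO=\cO A$. Thus $(C,A)$ is unitarily equivalent to the model pair of $(\Ran\cO)^\perp$.
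\end{lemma}

\begin{proof}
Write $(1-z)^{-m}=\sum_jc_{m,j}z^j$, so that $c_{n,j}=\mu_j^{-1}$ and $c_{m,j}=\sum_{i\le j}c_{m-1,i}$. For $m=0,\dots,n$ consider the identity
\begin{equation}\label{ladder}
\langle\Gamma_{n-m}x,x\rangle=\sum_{j\ge0}c_{m,j}\|CA^jx\|^2\qquad(x\in\cX).
\end{equation}

For a model pair, the case $m=n$ follows from \eqref{taylor}. Subtracting \eqref{ladder} at $Ax$ from \eqref{ladder} at $x$ lowers $m$ by one. Hence $\Gamma_1,\dots,\Gamma_n\ge0$ and $\Gamma_n=C^*C$. Since $\mu_j^{-1}$ is nondecreasing, the case $m=n$ also gives $\|A^Nx\|^2\le\sum_{j\ge N}\mu_j^{-1}\|CA^jx\|^2\to0$.

For an admissible pair, the case $m=0$ is assumed. By telescoping and strong stability,
$$
\langle\Gamma_{n-m}x,x\rangle=\sum_{i\ge0}\langle\Gamma_{n-m+1}A^ix,A^ix\rangle ,
$$
so the case $m-1$ implies the case $m$. The case $m=n$ says that $\cO$ is isometric. By \eqref{taylor} we have $ES^{*j}\cO=CA^j$ for all $j$. Hence $E\cO=C$, and $S^*\cO x$ and $\cO Ax$ have the same Taylor coefficients.
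\end{proof}

\begin{lemma}\label{L:dist}
Let $(C,A)$ be the model pair of $\cM$, and let $P$ be the orthogonal projection onto $\cX=\cM^\perp$. Then $I\le G_k\le n^kI$, and
\begin{equation}\label{dist}
\dist(S^kf,S^k\cM)^2=\langle G_k^{-1}Pf,Pf\rangle\qquad(f\in\cA_n(\cY),\ k\ge0).
\end{equation}
\end{lemma}

\begin{proof}
The operator $Q=S^{*k}S^k$ multiplies the $j$-th Taylor coefficient by the number $\mu_{j+k}/\mu_j\in[n^{-k},1]$. For $x\in\cX$ we have $CA^jx=\mu_jx_j$ by \eqref{taylor}, so
$$
\sum_{j\ge0}\mu_{j+k}^{-1}\|CA^jx\|^2=\langle Q^{-1}x,x\rangle .
$$
Therefore \eqref{gram} converges strongly to $G_k=PQ^{-1}|_\cX$, and the bounds follow.

Put $g=Q^{-1}G_k^{-1}Pf$. Then $Pg=Pf$, so $S^kf-S^kg\in S^k\cM$. Also $S^{*k}S^kg\in\cM^\perp$, so $S^kg\perp S^k\cM$. The squared distance is thus $\|S^kg\|^2=\langle Qg,g\rangle=\langle G_k^{-1}Pf,Pf\rangle$.
\end{proof}

\section{The Cholesky equation and the functions $\Theta_k$}\label{S:chol}

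In this section we fix an invariant subspace $\cM$, its model pair $(C,A)$ and an integer $k\ge0$, and we put $\cE_k=S^k\cM\ominus S^{k+1}\cM$. The series \eqref{real} converges on $\mathbb D$, because $\|A\|\le1$ and $\mu_j^{-1}$ is a polynomial in $j$.

\begin{proposition}\label{P:key}
The formulas
\begin{equation}\label{BD}
B_k=S^{*(k+1)}T,\qquad D_k=ES^{*k}T
\end{equation}
define a bijection from the isometries $T\colon\cU_k\to\cA_n(\cY)$ with range $\cE_k$ onto the injective solutions of \eqref{chol}. Its inverse is given by $Tu=z^k\Theta_ku$, with $\Theta_k$ as in \eqref{real}. In particular, an injective solution exists, and it is unique up to a unitary factor on the right.
\end{proposition}

\begin{proof}
Let $T$ be an isometry with range $\cE_k$, for instance the inclusion map of $\cE_k$, and define $F=\sbm{B_k\\D_k}$ by \eqref{BD}. Since $\cE_k\perp S^{k+1}\cM$, the operator $B_k$ maps into $\cX$. The function $Tu$ is divisible by $z^k$, and by \eqref{taylor} its remaining coefficients are
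$$
(Tu)_k=\mu_k^{-1}D_ku,\qquad (Tu)_{j+k+1}=\mu_{j+k+1}^{-1}CA^jB_ku\quad(j\ge0).
$$
Thus $Tu=z^k\Theta_ku$. In particular, $F$ determines $T$, and $F$ is injective.

Take $x\in\cX$ and $y\in\cY$, and put $h=S^k(Sx+y)$. We have $T^*h=B_k^*x+D_k^*y$ and $P(Sx+y)=A^*x+C^*y$. Since $z^ky\perp S^{k+1}\cA_n(\cY)$, Lemma \ref{L:dist} gives
\begin{align*}
\dist(h,S^{k+1}\cM)^2&=\langle G_{k+1}^{-1}x,x\rangle+\mu_k\|y\|^2,\\
\dist(h,S^{k}\cM)^2&=\langle G_k^{-1}(A^*x+C^*y),\,A^*x+C^*y\rangle .
\end{align*}
As $S^k\cM=\cE_k\oplus S^{k+1}\cM$, the first quantity minus the second equals
$$
\|P_{\cE_k}h\|^2=\|T^*h\|^2=\|B_k^*x+D_k^*y\|^2 .
$$
So the two sides of \eqref{chol} have the same quadratic form, and $F$ is a solution.

If $F'$ is another injective solution, then $F^*$ and $F'^*$ have dense ranges, and $\|F'^*v\|=\|F^*v\|$ for all $v$. As in Douglas's lemma \cite{Douglas}, the map $F'^*v\mapsto F^*v$ extends to a unitary $W$. Then $F'=FW$ is the solution attached to the isometry $TW$.
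\end{proof}

\section{Beurling--Lax representations by Bergman-inner families}\label{S:BL}

\subsection{The representation theorem}

Following \cite{BB}, holomorphic functions $\Theta_k\colon\mathbb D\to\cL(\cU_k,\cY)$, $k\ge0$, are said to form a \emph{Bergman-inner family} if
\begin{enumerate}
\item[(i)] each map $T_k\colon u\mapsto z^k\Theta_ku$ is an isometry of $\cU_k$ into $\cA_n(\cY)$;
\item[(ii)] the ranges of the $T_k$ are mutually orthogonal;
\item[(iii)] $S\Ran T_k\subset\cM_{k+1}$ for all $k$, where $\cM_k:=\bigoplus_{\ell\ge k}\Ran T_\ell$.
\end{enumerate}
Condition (iii) is equivalent to $S\cM_k\subset\cM_{k+1}$ for all $k$. We call the family \emph{regular} if $S\cM_k=\cM_{k+1}$ for all $k$. (We claim no priority for this strengthening; compare the later treatment of inner families in \cite{BBbook}.)

\begin{theorem}\label{T:main}
\hfill
\begin{enumerate}
\item Let $(C,A)$ be the model pair of an invariant subspace $\cM\subset\cA_n(\cY)$. Then each $G_k$ is bounded and invertible, and each equation \eqref{chol} has an injective solution, unique up to a unitary factor on the right. For any choice of these solutions, the functions \eqref{real} form a regular Bergman-inner family, and
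$$
M_\Theta\colon(u_k)_{k\ge0}\mapsto\sum_{k\ge0}z^k\Theta_k(z)u_k
$$
maps $\bigoplus_{k\ge0}\cU_k$ unitarily onto $\cM$.

\item The same conclusions hold for any strongly stable $n$-hypercontraction $A$ and any $C\in\cL(\cX,\cY)$ with $C^*C=\Gamma_n$, where now $\cM=(\Ran\cO)^\perp$. The operator $C$ has dense range if and only if $\cM$ contains no nonzero constant.

\item A Bergman-inner family arises as in {\rm(2)} if and only if it is regular. It arises with $C$ of dense range if and only if, in addition, $\cM_0$ contains no nonzero constant.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (1)]
Lemma \ref{L:dist} and Proposition \ref{P:key} give the assertions about $G_k$ and \eqref{chol}, and show that $T_k$ is an isometry onto $\cE_k$. The spaces $S^k\cM$ decrease to $\{0\}$, because the elements of $S^k\cM$ are divisible by $z^k$. Hence $S^k\cM=\bigoplus_{\ell\ge k}\cE_\ell=\cM_k$ for every $k$, which gives all the remaining claims.
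\end{proof}

\begin{proof}[Proof of (2)]
By Lemma \ref{L:model}, the unitary $\cO\colon\cX\to\cM^\perp$ carries $(C,A)$ to the model pair of $\cM$. It replaces $G_k$ by $\cO G_k\cO^*$ and $B_k$ by $\cO B_k$, and leaves $D_k$ and $\Theta_k$ unchanged. So (1) applies. Since $\langle\cO x,y\rangle=\langle Cx,y\rangle$ for $y\in\cY$, we have $(\Ran C)^\perp=\cM\cap\cY$.
\end{proof}

\begin{proof}[Proof of (3)]
Regularity is necessary by (2). If the family is regular, then $\cM=\cM_0$ is invariant and $\cM_k=S^k\cM$, so $T_k$ is an isometry onto $\cE_k$. By Proposition \ref{P:key}, the family is obtained through \eqref{chol} and \eqref{real} from the model pair of $\cM$, which is admissible by Lemma \ref{L:model}. The last assertion follows from (2).
\end{proof}

\begin{remark}
Part (1) does not depend on Lemma \ref{L:model}. Its proof works, with $c^{-k}$ in place of $n^k$, for any weights with $\mu_0=1$, $\mu_j^{1/j}\to1$ and $0<c\le\mu_{j+1}/\mu_j\le1$. For this part, therefore, one does not need the standing hypothesis of \cite{BBhardy} that the reciprocal of $\sum_j\mu_j^{-1}z^j$ lie in the Wiener algebra.
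\end{remark}

\subsection{Families which are not regular}

Neither condition in part (3) of the theorem is automatic.

\begin{example}\label{E:counter}
Write $\cA_n=\cA_n(\mathbb C)$. The scalar family $\Theta_k=\mu_k^{-1/2}$ is regular, but $\cM_0=\cA_n$ contains the constants. Next let $\cY=\mathbb C^2$ and
$$
\Theta_0(z)=\begin{bmatrix}\mu_1^{-1/2}z\\0\end{bmatrix},\qquad
\Theta_k(z)=\begin{bmatrix}\mu_{k+1}^{-1/2}z&0\\0&\mu_k^{-1/2}\end{bmatrix}\quad(k\ge1).
$$
Conditions (i) and (ii) are clear. We have $\cM_0=z\cA_n\oplus z\cA_n$ and $\cM_k=z^{k+1}\cA_n\oplus z^k\cA_n$ for $k\ge1$, so (iii) holds as well. However, $S\cM_0\ne\cM_1$. Hence no admissible pair produces this family through \eqref{chol} and \eqref{real}.
\end{example}

All families are obtained if the state space is allowed to shrink with $k$.

\begin{proposition}\label{P:all}
The Bergman-inner families are exactly those constructed as follows. Take an admissible pair $(C,A)$ and closed subspaces $\cX=\cX_0\supset\cX_1\supset\cdots$ with $A\cX_k\subset\cX_{k+1}$. Let $P_k$ be the orthogonal projection of $\cX$ onto $\cX_k$, and put $H_k=(P_kG_k|_{\cX_k})^{-1}P_k$. Choose injective solutions of \eqref{chol} with $H_k,H_{k+1}$ in place of $G_k^{-1},G_{k+1}^{-1}$, and define $\Theta_k$ by \eqref{real}.
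\end{proposition}

\begin{proof}
By Lemma \ref{L:model} it suffices to consider model pairs. In terms of $\cN_k=\cA_n(\cY)\ominus\cX_k$, the conditions on the $\cX_k$ read $S\cN_{k+1}\subset\cN_k\subset\cN_{k+1}$. Setting $\cM_k=S^k\cN_k$, we obtain precisely the sequences of closed subspaces with
\begin{equation}\label{chain}
S\cM_k\subset\cM_{k+1}\subset\cM_k\subset S^k\cA_n(\cY)\qquad(k\ge0).
\end{equation}
Such a sequence decreases to $\{0\}$. Hence a family is Bergman-inner exactly when, for some sequence \eqref{chain}, each $T_k$ is an isometry onto $\cM_k\ominus\cM_{k+1}$.

Each $\cN_k$ is invariant. Its model pair is the restriction of $(C,A)$ to $\cX_k$, whose $k$-th gramian is $P_kG_k|_{\cX_k}$. Lemma \ref{L:dist}, applied to $\cN_k$, therefore gives
$$
\dist(S^kf,\cM_k)^2=\langle H_kPf,Pf\rangle .
$$
Also $\cM_k\ominus\cM_{k+1}\perp S^{k+1}\cM_0$ by \eqref{chain}, so the operator $B_k$ in \eqref{BD} still maps into $\cX$. The proof of Proposition \ref{P:key} now applies with $\cM_k$, $\cM_{k+1}$, $H_k$, $H_{k+1}$ in place of $S^k\cM$, $S^{k+1}\cM$, $G_k^{-1}$, $G_{k+1}^{-1}$.
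\end{proof}

\section{The associated time-varying linear system}\label{S:sys}

Formulas \eqref{BD} also display the states of the linear system studied in \cite{BB}. In the setting of Theorem \ref{T:main}(1), let $f=\sum_kT_ku_k\in\cM$, and put
$$
f^{(j)}=\sum_{k<j}T_ku_k,\qquad \xi_j=S^{*j}f^{(j)} .
$$
Since $f^{(j)}\perp S^j\cM$, we have $\xi_j\in\cX$. The functions $f$ and $f^{(j)}$ have the same coefficients of index less than $j$. So \eqref{BD} and \eqref{taylor} give
$$
\xi_0=0,\qquad \xi_{j+1}=A\xi_j+B_ju_j,\qquad \mu_jf_j=C\xi_j+D_ju_j .
$$
This is the system of \cite[Section 3]{BB}, with input $u_j$, state $\mu_j^{-1}\xi_j$ and output $f_j$. By \eqref{taylor}, the coefficient of $z^{j+i}$ in $f^{(j)}$ is $\mu_{j+i}^{-1}CA^i\xi_j$. Computing $\|f^{(j)}\|^2$ in two ways, we obtain the energy balance
$$
\sum_{k<j}\|u_k\|^2=\sum_{k<j}\mu_k\|f_k\|^2+\langle G_j\xi_j,\xi_j\rangle .
$$

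\end{document}
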